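\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[numbers,sort&compress,super]{natbib}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lc}{L_{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Anderson transition on trees of Andreev billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase diagram and the critical behaviour of the conductance of a Bethe lattice of chaotic cavities in the four superconducting symmetry classes. The tree has branching number $K$, and its edges are disordered wires with $N$ channels and dimensionless length $L$. For every finite $N$ we derive a closed monotone recursion for a generating function of the transmission eigenvalues. In classes D and DIII the mean conductance of the infinite tree is positive for all $L$. In classes C and CI it is positive if and only if $L<\Lc=\log(KN/(N+1))$. The two transitions are different. In class C the mean conductance vanishes linearly in $\eps=\Lc-L$. In class CI it is of exact order $\eps^{-1/2}\exp(-\frac{\pi}{2}\sqrt{\kappa/\eps})$, with an explicit constant $\kappa$. We also find the decay with the depth of the tree at both critical points.
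\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{se:intro}

The quasiparticles of a disordered superconductor carry heat, and interference stops this transport when the disorder is strong enough. The mean field theory of such an \emph{Anderson transition} is its solution on a regular tree, or Bethe lattice.\cite{EM08} At the Fermi energy a superconductor belongs to one of the four symmetry classes C, CI, D and DIII of Altland and Zirnbauer.\cite{AZ97} The purpose of this paper is to solve a Bethe lattice model in each of them.

A chaotic cavity coupled to a superconductor is called an \emph{Andreev billiard}. If it has $\ell$ open channels, its scattering matrix is modelled by the invariant probability measure on one of the following spaces:\cite{DBB10}
\begin{equation}
\label{eq:classes}
\begin{array}{lll}
\text{C:} & \mathrm{Sp}(\ell), & (\beta,\delta)=(4,2),\\
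\text{CI:} & \{S\in \mathrm{Sp}(\ell): S^\dagger=-S\},\qquad & (\beta,\delta)=(2,1),\\
\text{D:} & \mathrm{O}(\ell), & (\beta,\delta)=(1,-1),\\
\text{DIII:} & \{S\in \mathrm{O}(2\ell): S^\dagger=-S\}, & (\beta,\delta)=(2,-1).
\end{array}
\end{equation}
Here $\mathrm{Sp}(\ell)$ is the group of $\ell\times\ell$ quaternion unitary matrices. Seen from one lead, a conductor is described by its reflection matrix $r$. This is a contraction with entries in the same field as $S$, and it is anti-Hermitian in classes CI and DIII. The \emph{transmission eigenvalues} $T_1,T_2,\dotsc$ are the eigenvalues of $1-r^\dagger r$, each Kramers pair being counted once. Their sum is the dimensionless conductance.

We place an independent billiard at each vertex of a rooted tree in which every vertex has $K\ge2$ children. Each edge, including one above the root, is an independent disordered wire with $N\ge1$ channels and dimensionless length $L\ge0$. The wires obey the Dorokhov--Mello--Pereyra--Kumar (DMPK) equation of their class.\cite{BFGM00} After $n$ generations the tree is attached to ideal leads. We denote by
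\begin{equation}
g_n=T_1+\dotsb+T_N
\end{equation}
the conductance seen from the top; precise definitions are in Sec.~\ref{ss:model}. We shall show that the average $\av{g_n}$ decreases to a limit $\bar g(L)$, which is the order parameter of the transition.

In classes D and DIII we prove that $\bar g(L)>0$ for all $L$. In classes C and CI we prove that $\bar g(L)>0$ if and only if
\begin{equation}
\label{eq:Lc}
L<\Lc:=\log\frac{KN}{N+1}.
\end{equation}
Although these two classes share their critical point, they do not share their critical behaviour. Let
\begin{equation}
\label{eq:kappa}
\eps:=\Lc-L,\qquad m:=e^{\eps},\qquad \kappa:=\Lc+\sum_{j>N}\frac1{j^2}.
\end{equation}
As $\eps\downarrow0$ we find
\begin{subequations}
\begin{align}
\bar g&\sim \frac{3\eps}{K-1} &&\text{in class C},\\
\bar g&\asymp \eps^{-1/2}\exp\Bigl(-\frac\pi2\sqrt{\kappa/\eps}\Bigr)&&\text{in class CI},
\label{eq:ess}
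\end{align}
\end{subequations}
where $\asymp$ means that the ratio of the two sides stays between positive constants. At $L=\Lc$, as $n\to\infty$,
\begin{subequations}
\begin{align}
\av{g_n}&\sim \frac{3}{(K-1)n}&&\text{in class C},\\
\log\av{g_n}&\sim-\Bigl(\frac{3\pi^2\kappa\, n}{4}\Bigr)^{1/3}&&\text{in class CI}.
\label{eq:crit}
\end{align}
\end{subequations}
When $K=2$ and $N=1$ we have $\Lc=0$, so that the tree of bare billiards is exactly critical; statements about $\eps>0$ are then empty.

In the Wigner--Dyson classes the problem has a long history. Abou-Chacra \textit{et al.}\cite{AAT73} derived the localization criterion on the Bethe lattice. Efetov,\cite{Efe85} Zirnbauer\cite{Zir86} and Mirlin and Fyodorov\cite{MF91} used supersymmetry to predict an essential singularity at the transition, and Chalker and Siak\cite{CS90} studied a scattering network on a tree. Rigorous results on the phase diagram of the Anderson model are due to Aizenman and Warzel\cite{AW13} and Aggarwal and Lopatto.\cite{AL25} Poudevigne-Auboiron and Wildemann\cite{PW23} proved an essential singularity for the $\mathbb H^{2|2}$ model, with different constants in the exponents of the upper and lower bounds.

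Less is known in the superconducting classes. The closest earlier work is that of Beamond \textit{et al.}\cite{BCC02} Building on Gruzberg \textit{et al.},\cite{GLR99} they expressed the mean conductance of class C networks in terms of classical walks. They solved a single-channel model on a Cayley tree and found the exponents of percolation. Our class C results extend this picture to any number of channels. Single wires were studied in Refs.~\citenum{BFGM00}, \citenum{LSZ04} and~\citenum{GRV05}, and lattices of high dimension were studied numerically in Ref.~\citenum{WPSO23}. Read and Ludwig\cite{RL00} argued that a planar class D network with random vortices has no insulating phase. Vanoni \textit{et al.}\cite{VKLA26} recently analysed a tree with chiral symmetry and raised the corresponding question for class D. We are not aware of an earlier solution on a tree in classes CI, D or DIII, nor of an exact critical point in class CI in any geometry.

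Our starting points are exact finite-$N$ formulae for averages of products over the transmission eigenvalues. In a suitable basis a billiard acts on these averages by ratios of Gamma functions, and a wire by exponentials. The resulting recursions preserve order, so that their asymptotics follow from comparison arguments.

The article is organized as follows. Sec.~\ref{se:prelim} defines the model and the generating functions. Classes C and D are treated in Sec.~\ref{se:CD}, and classes CI and DIII in Sec.~\ref{se:TRS}. Sec.~\ref{se:concl} lists some open questions. Two appendices contain the formula for spherical functions and the random walk estimates that we use.

\section{Preliminaries}
\label{se:prelim}

Angle brackets denote the average over all the randomness present. The letters $c$ and $C$ stand for positive constants that may change from line to line. Unless $L$ is fixed, they depend only on $K$ and $N$.

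\subsection{Billiards and Wires}
\label{ss:model}

Consider a billiard with $\ell$ upper channels, labelled $0$, and $M$ lower channels, labelled $1$. If a conductor with reflection matrix $r$, $\|r\|<1$, is attached to the lower channels, then the reflection matrix seen from above is
\begin{equation}
\label{eq:load}
r^{(\ell)}=S_{00}+S_{01}\,r\,(1-S_{11}r)^{-1}S_{10}.
\end{equation}
The unitarity of $S$ gives
\begin{equation}
\label{eq:flux}
1-r^{(\ell)\dagger}r^{(\ell)}=X^\dagger(1-r^\dagger r)X,\qquad X:=(1-S_{11}r)^{-1}S_{10}.
\end{equation}
The law of $r^{(\ell)}$ depends only on the transmission eigenvalues of $r$. It is \emph{isotropic}: it is invariant under left and right multiplication by the compact group in~\eqref{eq:classes} in classes C and D, and under conjugation in classes CI and DIII.

Write $T_a=\cosh^{-2}(x_a/2)$ with $x_a\ge0$. Adding a wire of length $L$ means running for a time $L$ the DMPK diffusion,\cite{BFGM00} whose generator is
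\begin{equation}
\label{eq:dmpk}
\mathcal L=\frac2\beta\sum_a\frac1{\mathcal J}\,\partial_{x_a}\mathcal J\,\partial_{x_a},
\qquad
\mathcal J=\prod_{a<b}|\cosh x_a-\cosh x_b|^\beta\prod_a(\sinh x_a)^{1+\delta}.
\end{equation}
It is the radial part of Brownian motion on the noncompact symmetric space associated with the transfer matrices. With our normalization Ohm's law for a thick wire reads $g=1/L$.

The tree is defined recursively. At depth $0$ we have $T_1=\dotsb=T_N=1$. To go from depth $n$ to depth $n+1$, let $r$ be the direct sum of $K$ independent reflection matrices of depth $n$, apply~\eqref{eq:load} with $\ell=N$ and $M=KN$, and add a wire. Since $S_{10}$ is almost surely injective, Eq.~\eqref{eq:flux} shows that all the reflection matrices in this recursion are strict contractions.

\subsection{Closing One Channel at a Time}

Fix a one-channel scattering matrix $\sigma$ of the class under consideration, with $\sigma=1$ in classes C and D. To \emph{close} the last channel of a reflection matrix means to terminate it with $\sigma$. The result is given by the right-hand side of~\eqref{eq:load}, with the reflection matrix in place of $S$ and $\sigma$ in place of $r$. For an isotropic matrix with at least two channels the last diagonal block almost surely has norm less than one, so this operation is well defined.

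\begin{lemma}
\label{le:close}
Fix $r$ with $\|r\|<1$. For $\ell\ge2$, closing one channel of $r^{(\ell)}$ gives a matrix with the law of $r^{(\ell-1)}$. At most $M$ transmission eigenvalues of $r^{(\ell)}$ are non-zero, and as $\ell\to\infty$ they converge in probability to those of $r$.
\end{lemma}
\begin{proof}
Attaching $r$ and closing a channel impose linear constraints on different channels, so we may close the channel of $S$ first. This gives a unitary matrix of the same class with one channel fewer. Its law is invariant under the group that acts on the remaining channels. This action is transitive, hence the law is the invariant measure.

By~\eqref{eq:flux} the non-zero transmission eigenvalues of $r^{(\ell)}$ are the non-zero eigenvalues of $(1-r^\dagger r)XX^\dagger$. Now $S_{10}S_{10}^\dagger=1-S_{11}S_{11}^\dagger$, and the block $S_{11}$, whose size is fixed, tends to zero in probability. Therefore $XX^\dagger\to1$.
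\end{proof}

The consistency of invariant measures under this operation is well known; see, \textit{e.g.}, Ref.~\citenum{Ner02}. The lemma reduces the action of a billiard to an infinite product of one-channel operations.

\subsection{Generating Functions}

We need functions that factorize when $K$ conductors are placed in parallel. In classes C and D we use powers of
\begin{equation}
\label{eq:F}
F(z):=\prod_a D_a,\qquad D_a:=1-T_a+zT_a .
\end{equation}
We also write $\tau_a:=T_a/D_a$, so that
\begin{equation}
\label{eq:tau}
\frac1{D_a}=1+(1-z)\tau_a,\qquad \frac{1-T_a}{D_a}=1-z\tau_a .
\end{equation}

\begin{lemma}
\label{le:wire}
Let $q=1$ in class C and $q=-1/2$ in class D. For $z>0$,
\begin{equation}
\label{eq:wireF}
\mathcal LF^q=q^{-1}(1-z)\,\partial_z\bigl(z\,\partial_zF^q\bigr).
\end{equation}
\end{lemma}
\begin{proof}
In terms of $\partial_a=\partial/\partial T_a$ the generator is
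\[
\mathcal L=\frac2\beta\sum_a\Bigl(T_a^2(1-T_a)\partial_a^2+\bigl(\tfrac{\delta-2}{2}T_a^2-\delta T_a\bigr)\partial_a\Bigr)
+2\sum_{a\ne b}\frac{T_aT_b(1-T_a)}{T_a-T_b}\,\partial_a .
\]
We symmetrize the last sum in $a$ and $b$, and use~\eqref{eq:tau} together with $\tau_a-\tau_b=(T_a-T_b)/(D_aD_b)$. In both classes the result is
\[
F^{-q}\mathcal LF^q=(1-z)\Bigl(\sum_a\tau_a+(q-1)z\sum_a\tau_a^2+qz\sum_{a\neq b}\tau_a\tau_b\Bigr).
\]
This is~\eqref{eq:wireF}, because $\partial_z\log F=\sum_a\tau_a$ and $\partial_z\tau_a=-\tau_a^2$.
\end{proof}

In classes CI and DIII we use the ratio
\begin{equation}
\label{eq:f}
f(\theta,y):=\prod_af_a,\qquad
f_a:=\frac{1-T_a\sin^2(\theta/2)}{1+T_a\sinh^2(y/2)}=\frac{\cosh x_a+\cos\theta}{\cosh x_a+\cosh y},
\end{equation}
for real $\theta$ and $y$. The quantity that evolves simply is the divided difference
\begin{equation}
\label{eq:U}
U(\theta,y):=\frac{1-f}{d}=\frac12\sum_a\frac{T_a}{1+T_a\sinh^2(y/2)}\prod_{b<a}f_b,
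\qquad d:=\cosh y-\cos\theta .
\end{equation}
The second expression follows by telescoping the product. It shows that $U$ is continuous in all its arguments and that, with $g=\sum_aT_a$,
\begin{equation}
\label{eq:Ubounds}
0\le U\le\min(g/2,\,1/d),\qquad U(0,0)=g/2 .
\end{equation}

\section{Broken Time-Reversal Symmetry}
\label{se:CD}

\subsection{Class C --- Exact Results}

Given the transmission eigenvalues, let $J$ be a sum of independent Bernoulli variables with means $T_a$. Then $F(z)$ is the generating function of $J$, and $\av{J}=\av{g}$. We write $J_n$ for this variable at depth $n$. For integers $j,k\ge0$ define
\begin{equation}
\label{eq:h}
h_k(j):=\prod_{i>j}\Bigl(1-\frac{k^2}{i^2}\Bigr)=\frac{\Gamma(j+1)^2}{\Gamma(j+1-k)\,\Gamma(j+1+k)} .
\end{equation}

\begin{proposition}
\label{pr:C}
In class C the sequence $J_n$ is stochastically non-increasing. If $J_n^1,\dotsc,J_n^K$ are independent copies of $J_n$, then
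\begin{equation}
\label{eq:Crec}
\av{h_k(J_{n+1})}=e^{-k^2L}\,h_k(N)\av{h_k\bigl(J_n^1+\dotsb+J_n^K\bigr)} .
\end{equation}
\end{proposition}
\begin{proof}
We first close one channel of an isotropic $\ell$-channel matrix with given transmission eigenvalues. In singular bases the matrix is $r=\operatorname{diag}(\sqrt{1-T_a})$. The incoming and outgoing directions of the closed channel are independent uniform unit vectors $u,v\in\mathbb H^\ell$. Closing restricts the incoming amplitudes to $w^\perp$, where $w=u-rv$. On this subspace the incident flux is the quadratic form $1-uu^\dagger$, and the transmitted flux is $1-r^2$.

Let $0<z<1$ and $D=\operatorname{diag}(D_a)$. The new generating function $F^\flat$ is the ratio of the Moore determinants of the forms $D-uu^\dagger$ and $1-uu^\dagger$ on $w^\perp$. For an invertible Hermitian form $A$ we have $\det(A|_{w^\perp})=\det A\; w^\dagger A^{-1}w/|w|^2$. Together with the formula for the inverse of a rank one perturbation, this gives
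\begin{equation}
\label{eq:Fflat}
\frac{F^\flat}{F}=\frac{|1-u^\dagger D^{-1}rv|^2-(u^\dagger D^{-1}u-1)(v^\dagger r^2D^{-1}v-1)}{|1-u^\dagger rv|^2}.
\end{equation}

Condition on the moduli $|u_a|$ and $|v_a|$, and set $s_a=\sqrt{1-T_a}\,|u_a||v_a|$. Almost surely $\sum_as_a<1$. We have $u^\dagger rv=\sum_as_a\omega_a$ and $u^\dagger D^{-1}rv=\sum_as_a\omega_a/D_a$, where the $\omega_a$ are independent and uniform on the unit sphere of $\mathbb H=\mathbb R^4$. The function $G(p)=|1-p|^{-2}$ is harmonic in the unit ball. For any harmonic function,
\[
\av{G(p+s\omega)}=G(p),\qquad \av{\omega\, G(p+s\omega)}=\tfrac s4\nabla G(p).
\]
Hence, with $G$ evaluated at $u^\dagger rv$ and $a\ne b$,
\[
\av{G}=1,\qquad \av{G\operatorname{Re}\omega_a}=\frac{s_a}2,\qquad \av{G\;\omega_a\cdot\omega_b}=\frac{s_as_b}{16}\Delta G(0)=0 .
\]
The first term in~\eqref{eq:Fflat} therefore has conditional mean $1+\sum_as_a^2(D_a^{-2}-D_a^{-1})$. Averaging over the moduli and using~\eqref{eq:tau}, we arrive at
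\[
\frac{\av{F^\flat}}F=1+\frac{1-z}{\ell^2}\Bigl(\sum_a\tau_a(1-z\tau_a)+z\Bigl(\sum_a\tau_a\Bigr)^2\Bigr)
=1+\frac{(1-z)\,\partial_z(z\,\partial_zF)}{\ell^2F}.
\]

Now $(1-z)\partial_z(z\partial_zz^j)=j^2(z^{j-1}-z^j)$. Thus closing a channel acts on the law of $J$ by the move $j\to j-1$, made with probability $j^2/\ell^2$. By Lemma~\ref{le:wire} a wire acts by the same move at rate $j^2$. Since $h_k(j-1)=(1-k^2/j^2)h_k(j)$, these operations multiply $\av{h_k(J)}$ by $1-k^2/\ell^2$ and $e^{-k^2L}$ respectively. Lemma~\ref{le:close} now gives~\eqref{eq:Crec}. Both moves preserve stochastic order, as does the addition of independent copies. Since $J_1\le N=J_0$, monotonicity follows by induction.
\end{proof}

\begin{remark}
The variable $J$ is the number of transmitted classical paths in the picture of Beamond \textit{et al.},\cite{BCC02} in which a Haar matrix is replaced by a uniform permutation. The proof above is a direct derivation of the part of that correspondence that we need.
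\end{remark}

\subsection{Class C --- Critical Behaviour}

\begin{theorem}
\label{th:C}
In class C the following statements hold.
\begin{enumerate}
\item If $L>\Lc$, then $\av{g_n}\asymp m^n$.
\item If $L=\Lc$, then $n\av{g_n}\to3/(K-1)$.
\item If $L<\Lc$, then $\bar g>0$. As $\eps\downarrow0$, $\bar g=3\eps/(K-1)+O(\eps^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u_n=\av{h_1(J_n)}$ and $v_n=\av{h_2(J_n)}$. We have $h_1(j)=j/(j+1)$, while $h_2$ vanishes at $0$ and $1$ and lies in $[1/6,1]$ elsewhere. Since $J_n\le N$,
\[
\av{g_n}\asymp u_n\asymp\Prob(J_n\ge1),\qquad \av{g_n}=2u_n+O(v_n),\qquad \Prob(J_n=1)=2u_n+O(v_n).
\]
The defect $\sum_ih_1(J_n^i)-h_1(\sum_iJ_n^i)$ vanishes unless at least two copies are non-zero, and in that case it lies in $[1/3,K]$. It equals $1/3$ if two copies are $1$ and the others are $0$. Hence~\eqref{eq:Crec} gives $u_n>0$ and
\begin{subequations}
\begin{gather}
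mu_n(1-Cu_n)\le u_{n+1}\le mu_n(1-cu_n),\label{eq:Ca}\\
u_{n+1}=mu_n\Bigl(1-\tfrac23(K-1)u_n+O(u_n^2+v_n)\Bigr),\label{eq:Cb}\\
v_{n+1}\le m\,\frac{N-1}{N+2}\,(v_n+Cu_n^2).\label{eq:Cc}
\end{gather}
\end{subequations}
Statement (1) follows from~\eqref{eq:Ca}.

If $m=1$, then~\eqref{eq:Ca} implies $u_n\to0$ and $u_{n+1}/u_n\to1$. By~\eqref{eq:Cc} the ratio $v_n/u_n^2$ is bounded. Then~\eqref{eq:Cb} gives $1/u_{n+1}-1/u_n\to\frac23(K-1)$, which is (2).

If $m>1$, the non-increasing sequence $u_n$ cannot tend to zero, by the lower bound in~\eqref{eq:Ca}. For small $\eps$ the limits satisfy $u_\infty=O(\eps)$ by~\eqref{eq:Ca} and $v_\infty=O(u_\infty^2)$ by~\eqref{eq:Cc}. Dividing the limit of~\eqref{eq:Cb} by $u_\infty$ gives (3).
\end{proof}

\subsection{Class D}

Let $\gamma_a$ be independent standard normal variables and set $Z:=\sum_aT_a\gamma_a^2$. Then $\av Z=\av g$, and the average of $e^{-tZ/2}$ over the $\gamma_a$ is $F(1+t)^{-1/2}$. It turns out that $Z$ obeys the classical rules for resistors in series and in parallel.

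\begin{proposition}
\label{pr:D}
Let $\chi$ and $\chi'$ be chi-squared variables with $N$ degrees of freedom and let $B$ be a standard Brownian motion, all independent. Set
\[
A=e^{2B_L}\frac{\chi'}{\chi},\qquad R=e^{-2B_L}\Bigl(\frac1{\chi'}+\int_0^Le^{2B_s}\,ds\Bigr).
\]
In class D the variable $Z_0$ has the law of $\chi$, and
\begin{equation}
\label{eq:Drec}
\frac1{Z_{n+1}}\overset{\mathrm{law}}{=}R+\frac1{A\,(Z_n^1+\dotsb+Z_n^K)},
\end{equation}
where the $Z_n^i$ are copies of $Z_n$, independent of each other and of $(A,R)$.
\end{proposition}
\begin{proof}
We begin with the billiard. Fix $r$, put $Q=1-r^{\mathsf T}r$, and send a unit vector $v$ into the upper lead. The amplitude $\psi=Xv\in\mathbb R^M$ is the only zero of the affine map
\[
\psi\mapsto\psi-(Sx)_1,\qquad x=(v,r\psi),
\]
where the subscript $1$ selects the lower channels. The Jacobian of this map is $\det(1-S_{11}r)>0$. By the Kac--Rice formula, the density of the zero at a point $\psi$ of the open set $\psi^{\mathsf T}Q\psi<1$ is the product of two continuous factors. The first is the density of $(Sx)_1$ at $\psi$. As $Sx$ is uniform on a sphere, it equals
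\[
c_{N,M}\,|x|^{2-N-M}(1-\psi^{\mathsf T}Q\psi)^{N/2-1}.
\]
The second is the conditional mean of the Jacobian. Given $Sx=x'$, we have $S=x'x^{\mathsf T}/|x|^2+S^\perp$, where $S^\perp$ is a Haar distributed isometry from $x^\perp$ to $x'^\perp$. The Jacobian is a linear combination of minors of $S^\perp$. Every minor of positive order has mean zero, because we may change the sign of a row. Thus $S^\perp$ can be dropped, and when $x'_1=\psi$ the conditional mean is $1-|r\psi|^2/|x|^2=|x|^{-2}$.

Under the substitution $\zeta=\psi(1-\psi^{\mathsf T}Q\psi)^{-1/2}$ the density becomes $c_{N,M}(1+|\zeta|^2)^{-(N+M)/2}$. This does not depend on $r$. It has total mass one, and it is the law of $\gamma/\sqrt\chi$ for a standard normal vector $\gamma\in\mathbb R^M$. By~\eqref{eq:flux} the transmitted flux is
\[
\psi^{\mathsf T}Q\psi=\frac{Z}{Z+\chi},\qquad Z=\gamma^{\mathsf T}Q\gamma\overset{\mathrm{law}}{=}Z_n^1+\dotsb+Z_n^K.
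\]
Replacing $v$ with a standard normal vector multiplies the flux by $\chi'$. The billiard therefore maps $Z$ to $\chi'Z/(Z+\chi)$.

For the wire, let $\mathcal A=2t\,\partial_t(1+t)\partial_t$, which generates a non-explosive diffusion $t_s$ on $[0,\infty)$. Lemma~\ref{le:wire} and a direct calculation give
\[
\mathcal LF(1+t)^{-1/2}=\mathcal AF(1+t)^{-1/2},\qquad
\bigl(2Z^2\partial_Z^2+(2Z-Z^2)\partial_Z\bigr)e^{-tZ/2}=\mathcal Ae^{-tZ/2}.
\]
The operator in $Z$ generates the process
\begin{equation}
\label{eq:logistic}
Z(s)=e^{2B_s}\Bigl(\frac1{Z(0)}+\int_0^se^{2B_{s'}}ds'\Bigr)^{-1}.
\end{equation}
The function $\mathcal AF^{-1/2}$ is bounded, $|\mathcal Ae^{-tZ/2}|\le C(1+Z)$, and $\sup_{s\le L}Z(s)$ is integrable. These bounds allow us to apply the duality theorem for Markov processes (Ref.~\citenum{EK86}, Ch.~4, Theorem 4.11) to both identities. It shows that $\av{F(1+t)^{-1/2}}$ after the wire and $\av{e^{-tZ(L)/2}}$ are both equal to $\av{e^{-t_LZ(0)/2}}$, where $t_0=t$. Hence the wire acts on the law of $Z$ by~\eqref{eq:logistic}. Composing the two maps gives~\eqref{eq:Drec}.
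\end{proof}

\begin{theorem}
\label{th:D}
In class D the sequence $\av{g_n}$ is non-increasing, and $\bar g(L)>0$ for every $L\ge0$.
\end{theorem}
\begin{proof}
The recursion~\eqref{eq:Drec} is monotone, and $Z_1$ is stochastically smaller than $Z_0$ because $T_a\le1$. This proves the first statement.

Attach independent copies $(A_v,R_v)$ to the vertices of the infinite tree. Give the edge above $v$ the resistance $R_v/\Pi_v$, where $\Pi_v$ is the product of $A_u$ over the strict ancestors $u$ of $v$. The variable $1/R$ has the law of $Z$ for a single wire attached to an ideal lead, so it is stochastically smaller than $Z_0$. Iterating~\eqref{eq:Drec} from $1/R$ gives the effective conductance of this classical network grounded at depth $n$. Hence $\av{g_n}$ is at least the mean effective conductance from the top to infinity.

We now use the percolation argument of Lyons and Pemantle.\cite{LP92} Call a grandchild of $v$, with parent $u$, \emph{good} if $A_vA_u\ge1$ and $R_v,R_u,1/A_v\le C$. Since $\log A$ is symmetric, the mean number of good grandchildren tends to $K^2/2>1$ as $C\to\infty$. For large $C$ the successive good descendants of the root form a supercritical Galton--Watson process. All resistances on the subtree that they span are at most $C^2$. On survival this subtree has branching number greater than one, and is therefore transient.\cite{Lyo90} Its conductance to infinity is positive with positive probability.
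\end{proof}

\section{Time-Reversal Symmetry}
\label{se:TRS}

\subsection{From Finite $N$ to a Scalar Recursion}

The transfer matrices of classes CI and DIII form the complex groups $\mathrm{Sp}(2\ell,\mathbb C)$ and $\mathrm O(2\ell,\mathbb C)$. It is known that for this reason a single wire reduces to a free heat equation.\cite{BFGM00,LSZ04} We show that a billiard also acts by a convolution in the same variables. Set
\[
\begin{array}{lll}
\omega=\sin\theta,\quad & N'=N\quad&\text{in class CI},\\
\omega=\sinh y,\quad & N'=N-1\quad&\text{in class DIII}.
\end{array}
\]
Let $\vartheta\in\mathbb R/2\pi\mathbb Z$ and $\eta\in\mathbb R$ be independent symmetric random variables with
\begin{subequations}
\label{eq:mult}
\begin{align}
\av{\cos k\vartheta}&=e^{-Lk^2}h_k(N'),\\
\mu(\xi):=\av{\cos\xi\eta}&=e^{-L\xi^2}\prod_{j>N'}\Bigl(1+\frac{\xi^2}{j^2}\Bigr)^{-1}
=e^{-L\xi^2}\frac{|\Gamma(N'+1+i\xi)|^2}{\Gamma(N'+1)^2}.
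\label{eq:mu}
\end{align}
\end{subequations}
Each is the sum of a normal variable of variance $2L$ and an independent variable, whose density is proportional to $\cos^{2N'}(\theta/2)$ and to $\cosh^{-2N'-2}(y/2)$ respectively.

We denote by $U_n$ the average of~\eqref{eq:U} at depth $n$, and define
\begin{equation}
\Psi(u):=\frac{1-(1-ud)^K}{Kd},\qquad 0\le u\le1/d .
\end{equation}
This function is increasing in $u$, and
\begin{equation}
\label{eq:Psi}
u\max\bigl(1/K,\;1-Kud/2\bigr)\le\Psi(u)\le u .
\end{equation}
Since the transmission eigenvalues at depth $0$ are equal to one,
\begin{equation}
\label{eq:U0}
U_1\le U_0,\qquad U_0\ge\frac1{1+\cosh y}.
\end{equation}

\begin{proposition}
\label{pr:TRS}
In classes CI and DIII,
\begin{equation}
\label{eq:TRSrec}
(\omega U_{n+1})(\theta,y)=K\av{\bigl(\omega\,\Psi(U_n)\bigr)(\theta+\vartheta,\;y+\eta)} .
\end{equation}
\end{proposition}
\begin{proof}
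The function $f$ factorizes over $K$ independent branches, so that their direct sum has $\av U=K\Psi(U_n)$. We must show that a billiard followed by a wire acts on $\omega U$ by convolution with the law of $(\vartheta,\eta)$.

We first expand $\omega U$ in spherical functions, using the notation of Appendix~\ref{ap:sph}. Consider $\ell$ channels with distinct finite $x_a>0$. The index $k$ runs over the entries of $\rho$, and $\mathsf M$ is the matrix $[\mathsf s(kx_a)]_{k,a}$. Define
\[
C_\ell(k,\xi):=\sum_a(\mathsf M^{-1})_{ak}\times
\begin{cases}\sin\xi x_a&\text{in class CI},\\ \cos\xi x_a&\text{in class DIII}.\end{cases}
\]
By~\eqref{eq:f}, $U$ is a polynomial of degree less than $\ell$ in $-\cos\theta$. It takes the value $1/(\cosh x_a+\cosh y)$ at $-\cos\theta=\cosh x_a$. We interpolate at these points and use
\[
\frac{\sinh x}{\cosh x+\cosh y}=\int_{\mathbb R}\frac{\sin\xi x\,\cos\xi y}{\sinh\pi\xi}\,d\xi .
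\]
The result is
\begin{subequations}
\label{eq:expand}
\begin{align}
\sin\theta\;U&=\sum_{k=1}^{\ell}(-1)^{k+1}\sin k\theta\int_{\mathbb R}\frac{\cos\xi y}{\sinh\pi\xi}\,C_\ell(k,\xi)\,d\xi&&\text{in class CI},\\
\sinh y\;U&=\sum_{k=0}^{\ell-1}(-1)^{k}\cos k\theta\int_{\mathbb R}\frac{\sin\xi y}{\sinh\pi\xi}\,C_\ell(k,\xi)\,d\xi&&\text{in class DIII}.
\end{align}
\end{subequations}
Let $\lambda$ be the vector obtained from $\rho$ by replacing the entry $k$ with $i\xi$. Cramer's rule and~\eqref{eq:HC} give
\begin{equation}
\label{eq:cramer}
C_\ell(k,\xi)=\frac{\varpi(\lambda)}{\varpi(\rho)}\,\Phi_\lambda(x),
\end{equation}
with an additional factor $-i$ in class CI. This extends $C_\ell$ continuously to all $x$. By~\eqref{eq:Phibound} it is bounded, uniformly in $x$, by a polynomial in $|\xi|$ that vanishes at $\xi=0$ in class CI. Thus~\eqref{eq:expand} holds for all $x$ and may be averaged under the integral sign. Since $\Phi_\lambda$ is a bounded eigenfunction of $\mathcal L$, Eq.~\eqref{eq:eigen} shows that a wire multiplies $\av{C_\ell(k,\xi)}$ by $e^{-L(k^2+\xi^2)}$.

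Next we close the last channel of an isotropic matrix $r$ with $\|r\|<1$. Regard $r$ as a complex $2\ell\times2\ell$ matrix, and write $r=iH$ and $P=(1+H)(1-H)^{-1}$. The last channel is spanned by unit eigenvectors $z_1$ and $z_1'$ of $i\sigma$, with eigenvalues $-1$ and $1$. For an incoming amplitude $a$ put $p=(1-H)a$, so that $Pp=(1+H)a$. The closing condition is
\[
p\perp z_1',\qquad Pp\perp z_1 .
\]
It follows that the matrix $P^\flat$ of the closed system is the Schur complement, with respect to $z_1$, of the compression of $P$ to $(z_1')^\perp$. Complete $z_1$ to an isotropic orthonormal frame $z_1,\dotsc,z_\ell$ with vectors in the other channels. The leading minors of $P^\flat$ in the frame $z_2,\dotsc,z_\ell$ are then $\Delta_j/\Delta_1$, where $j=2,\dotsc,\ell$. The closed matrix is again isotropic. Therefore definition~\eqref{eq:Phi} gives
\[
\av{\Phi_{(\lambda_2,\dotsc,\lambda_\ell)}(x^\flat)}=\Phi_{(\rho_1,\lambda_2,\dotsc,\lambda_\ell)}(x).
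\]
Combining this with~\eqref{eq:cramer} we obtain, for $k<\rho_1$,
\[
\av{C_{\ell-1}(k,\xi)}=\frac{\rho_1^2-k^2}{\rho_1^2+\xi^2}\,C_\ell(k,\xi).
\]
The mode $k=\rho_1$ is absent after closing. In other words, closing multiplies the $k$-th Fourier mode of $\omega U$ by $1-k^2/\rho_1^2$ and convolves it in $y$ with $\frac12\rho_1e^{-\rho_1|y|}$. By~\eqref{eq:Ubounds} the function $\omega U$ is bounded. This statement therefore extends by continuity to matrices in which some $T_a$ vanish.

Finally we use Lemma~\ref{le:close}. As $\ell$ runs over $N+1,N+2,\dotsc$, the number $\rho_1$ runs over $N'+1,N'+2,\dotsc$. For $r^{(\ell)}$ the function $\av{\omega U}$ is a trigonometric polynomial in $\theta$ of degree at most $M$. As $\ell\to\infty$ it converges boundedly and locally uniformly to the corresponding function of $r$. The product of all the multipliers, including that of the wire, is~\eqref{eq:mult}.
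\end{proof}

\begin{remark}
As a check, take class CI with $N=1$, $K=2$ and $L=0$. Eq.~\eqref{eq:TRSrec} gives
\[
\av{g_1}=\av{(1+\cosh\eta)^{-1}+(1+\cosh\eta)^{-2}}=\tfrac25+\tfrac6{35}=\tfrac47.
\]
This is the mean of the known density, proportional to $T(1-T)^{1/2}$, of the transmission eigenvalue of such a billiard.\cite{DBB10}
\end{remark}

\subsection{Class DIII}

\begin{theorem}
\label{th:DIII}
In class DIII the sequence $\av{g_n}$ is non-increasing, and for every $L\ge0$
\[
\bar g(L)\ge\frac{2}{3K\sqrt{2L+4}} .
\]
\end{theorem}
\begin{proof}
The density of $\eta$ is even and log-concave. Convolution with it therefore preserves the cone of odd functions that are non-negative for $y\ge0$. Hence~\eqref{eq:TRSrec} is monotone, and $U_n$ is non-increasing by~\eqref{eq:U0}.

Let $\xi=1/(2\sqrt{2L+4})$ and $\alpha=2/(3K)$. We claim that $\sinh y\,U_n\ge\alpha\tanh\xi y$ for all $y\ge0$. For $n=0$ this follows from~\eqref{eq:U0}. The function $u=\alpha\tanh(\xi y)/\sinh y$ satisfies $ud\le\alpha\tanh(\xi y)\coth(y/2)\le\alpha$, so that~\eqref{eq:Psi} gives $K\Psi(u)\ge4u/3$. Furthermore, since $\av{\eta^2}\le2L+\pi^2/3$,
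\[
\av{\tanh\xi(y+\eta)}=\av{\frac{\sinh2\xi y}{\cosh2\xi y+\cosh2\xi\eta}}
\ge\av{\cosh^{-2}\xi\eta}\tanh\xi y\ge\frac34\tanh\xi y .
\]
The claim follows by induction. Letting $y\to0$ gives $\av{g_n}=2U_n(0,0)\ge2\alpha\xi$.
\end{proof}

\subsection{Class CI --- The Conducting Phase}

For functions that are even in $\theta$, and $0<\theta<\pi$, define
\[
\mathcal PV(\theta,y):=\frac{\av{\sin(\theta+\vartheta)\,V(\theta+\vartheta,y+\eta)}}{\sin\theta\,\av{\cos\vartheta}} .
\]
The heat kernel on the circle and $\cos^{2N}(\theta/2)$ are both even and decreasing on $[0,\pi]$. Convolution with either of them preserves odd functions that are non-negative on $[0,\pi]$. Thus $\mathcal P$ is a positive operator. On functions of $y$ alone it is convolution with the law of $\eta$. Since $K\av{\cos\vartheta}=m$, Proposition~\ref{pr:TRS} becomes
\begin{equation}
\label{eq:CIrec}
U_{n+1}=m\,\mathcal P\,\Psi(U_n).
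\end{equation}
In particular, $U_n$ and $\av{g_n}$ are non-increasing in $n$.

Let $\overline u_n(y)$ and $\underline u_n(y)$ be the maximum and minimum of $U_n$ over $\theta$. By~\eqref{eq:Ubounds}, \eqref{eq:Psi} and $d\le2e^{|y|}$,
\begin{subequations}
\begin{gather}
\overline u_{n+1}(y)\le m\av{\overline u_n(y+\eta)},\qquad
\overline u_n(y)\le\min\bigl(\av{g_n}/2,\;Ce^{-|y|}\bigr),\label{eq:upper}\\
\Psi(u)\ge u-Ke^{|y|}u^2 .\label{eq:lower}
\end{gather}
\end{subequations}
Take a small $\xi>0$, put $Y=\pi/(2\xi)$, and let $b$ and the exit time $\tau$ be as in Lemma~\ref{le:exit}. We iterate~\eqref{eq:upper} along the random walk started at $y$ and stopped at $\min(\tau,k)$. For $|y|<Y-b$ this gives
\begin{equation}
\label{eq:stop}
\overline u_{n+k}(y)\le Ce^{-Y}\av{m^\tau}+m^k\,\Prob(\tau>k)\av{g_n}/2 .
\end{equation}

\begin{theorem}
\label{th:CI}
In class CI we have $\bar g(L)>0$ for every $L<\Lc$. Let $g_*:=\exp(-\frac\pi2\sqrt{\kappa/\eps})$. For all sufficiently small $\eps>0$,
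\begin{equation}
\label{eq:CImean}
c\,\eps^{-1/2}g_*\le\bar g\le C\,\eps^{-1/2}g_* .
\end{equation}
Moreover, for all $\Lambda\ge2$,
\begin{equation}
\label{eq:CItyp}
\inf_n\Prob(g_n\ge cg_*)\ge c,\qquad
\limsup_{n\to\infty}\Prob(g_n\ge\Lambda g_*)\le C\,\frac{\log\Lambda}{\Lambda}.
\end{equation}
\end{theorem}
\begin{proof}
We construct a subsolution, as in the theory of reaction--diffusion fronts.\cite{AW78} Let $m>1$ and choose $\xi\le\xi_0$ with $m\mu(\xi)\ge1$. Take $\phi$, $y_*$ and $t$ from Lemma~\ref{le:sub}, with $a=a_0$. Put
\[
v=\alpha e^{-y_*}\phi,\qquad 0<\alpha\le1/2 .
\]
On the support of $v$ we have $v\le\alpha te^{-t}e^{-|y|}$, so that $v\le U_0$ by~\eqref{eq:U0}. Since $t^2e^{-t}\le3e^{-t/2}$ for $t\ge0$, we also have, for $|y|\le y_*$,
\[
\av{e^{|y+\eta|}v(y+\eta)^2}\le3\alpha^2e^{-y_*}e^{-t/2}\av{e^{|\eta|/2}} .
\]
If $\alpha$ is a sufficiently small constant, $K$ times this quantity is smaller than the gain $\alpha e^{-y_*}ca_0e^{-t/2}$ provided by~\eqref{eq:gain}. By~\eqref{eq:lower} it follows that $m\mathcal P\Psi(v)\ge m\mu(\xi)v\ge v$ for $|y|\le y_*$. For $|y|>y_*$ this inequality is trivial. By induction,
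\begin{equation}
\label{eq:subsol}
U_n\ge\alpha e^{-y_*}\phi\qquad\text{for all }n .
\end{equation}
In particular $\bar g\ge ce^{-Y}/\xi>0$.

Now let $\eps$ be small and choose $\xi$ so that $m\mu(\xi)=1$. By~\eqref{eq:mu} this means
\[
\eps=L\xi^2+\sum_{j>N}\log(1+\xi^2/j^2)=(\kappa-\eps)\xi^2+O(\xi^4).
\]
Hence $\xi=\sqrt{\eps/\kappa}\,(1+O(\eps))$ and $e^{-Y}\sim g_*$. Lemma~\ref{le:exit} gives $\av{m^\tau}\le\cos(\xi y)/\xi$, and consequently $m^k\Prob(\tau>k)\to0$. Letting $k\to\infty$ in~\eqref{eq:stop}, we obtain
\begin{equation}
\label{eq:supersol}
\lim_{n\to\infty}\overline u_n(y)\le Ce^{-Y}\,\frac{\cos\xi y}{\xi},\qquad|y|<Y-b .
\end{equation}
At $y=0$, the bounds~\eqref{eq:subsol} and~\eqref{eq:supersol} give~\eqref{eq:CImean}.

To prove~\eqref{eq:CItyp} take $\theta=0$ and $s=\sinh^2(y/2)$. Then
\[
\av{1-f}=2s\,U_n(0,y),\qquad \frac{g_ns}{1+g_ns}\le1-f\le\min(1,g_ns).
\]
At $y=y_*-1$ we have $s\asymp e^Y$, and~\eqref{eq:subsol} gives $\av{\min(1,g_ns)}\ge c$. This implies the first bound. For the second we may assume that $\Lambda$ is large, and we choose $y>0$ so that $s=1/(\Lambda g_*)$. Then $b<Y-y\le C\log\Lambda$. Since $\Prob(g_ns\ge1)\le4sU_n(0,y)$ and $\cos(\xi y)/\xi\le Y-y$, the claim follows from~\eqref{eq:supersol}.
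\end{proof}

\begin{remark}
By~\eqref{eq:CItyp} the natural scale of the conductance is $g_*$, and the mean exceeds it only by a factor of order $\eps^{-1/2}$. In the Wigner--Dyson classes the predicted tail exponent at the transition is $1/2$,\cite{AAT73,Zir86,MF91} so that rare samples make the mean exponentially larger than the typical value. The tail bound in~\eqref{eq:CItyp} excludes this behaviour in class CI.
\end{remark}

\subsection{Class CI --- The Critical Point and the Insulating Phase}

\begin{theorem}
\label{th:CIcrit}
In class CI, if $L>\Lc$, then $\av{g_n}\le Nm^n$ and $n^{-1}\log\av{g_n}\to\Lc-L$. If $L=\Lc$, then
\[
\lim_{n\to\infty}n^{-1/3}\log\av{g_n}=-\bigl(3\pi^2\kappa/4\bigr)^{1/3}.
\]
\end{theorem}
\begin{proof}
The bound $\av{g_n}\le Nm^n$ follows from~\eqref{eq:upper}. Let $m=1$. By Lemma~\ref{le:exit} we have $\Prob(\tau>k)\le\mu(\xi)^k/\xi$. Thus~\eqref{eq:stop} at $y=0$ reads
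\[
\av{g_{n+k}}\le C_1e^{-Y}+\xi^{-1}\mu(\xi)^k\av{g_n},\qquad -\log\mu(\xi)\sim\frac{\pi^2\kappa}{4Y^2}.
\]
We apply this successively with $Y=j^2$, for all large $j$. It produces depths $n_j$ with
\[
\av{g_{n_j}}\le2C_1e^{-j^2},\qquad n_j-n_{j-1}\sim2j\cdot\frac{4j^4}{\pi^2\kappa}.
\]
Hence $n_j\sim4j^6/(3\pi^2\kappa)$. Since $\av{g_n}$ is monotone,
\begin{equation}
\label{eq:critupper}
\log\av{g_n}\le-(1+o(1))\,A_n,\qquad A_n:=\bigl(3\pi^2\kappa n/4\bigr)^{1/3}.
\end{equation}

For the lower bounds let $\psi_Y(y)=\cos(\pi y/2Y)$ for $|y|\le Y$, and $\psi_Y=0$ otherwise. This function increases with $Y$. Lemma~\ref{le:sub} with $a=0$ gives $\av{\psi_Y(y+\eta)}\ge\mu(\pi/2Y)\psi_Y(y)$. For a non-decreasing sequence of large numbers $Y_n$ set
\[
I_n:=\int_{\mathbb R}\underline u_n\,\psi_{Y_n}\,dy .
\]
Then $0<I_n\le Y_n\av{g_n}$, where positivity follows from~\eqref{eq:Psi}. By~\eqref{eq:CIrec}, \eqref{eq:lower} and the symmetry of $\eta$,
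\begin{equation}
\label{eq:In}
I_{n+1}\ge m\,\mu\Bigl(\frac\pi{2Y_n}\Bigr)\bigl(1-Ke^{Y_n}\av{g_n}\bigr)I_n .
\end{equation}

If $m<1$, take $Y_n=Y$ constant. Then $\liminf n^{-1}\log\av{g_n}\ge\log m+\log\mu(\pi/2Y)$, and we let $Y\to\infty$.

If $m=1$, take $Y_n=\alpha A_n$ with $0<\alpha<1$. By~\eqref{eq:critupper} the series $\sum_ne^{Y_n}\av{g_n}$ converges. Iterating~\eqref{eq:In} from a large depth, we find
\[
\log I_n\ge-(1+o(1))\sum_{j=1}^{n}\frac{\pi^2\kappa}{4\alpha^2A_j^2}=-(1+o(1))\,\frac{A_n}{\alpha^2}.
\]
Letting $\alpha\uparrow1$ completes the proof.
\end{proof}

\section{Conclusions and Outlook}
\label{se:concl}

We have located the Anderson transition on a tree of Andreev billiards, or shown that there is none, for every branching number, every number of channels and all four superconducting classes. The mean field critical behaviour depends on the symmetry. Class C has the exponents of percolation. Class CI has an essential singularity, but its mean and typical conductances agree on the exponential scale. Classes D and DIII always conduct.

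Some questions remain. We have determined the order of $\bar g$ in~\eqref{eq:ess}, but we have not proved that the ratio of the two sides converges. In classes D and DIII the spaces~\eqref{eq:classes} have two connected components, and we have given them equal weight. The wires~\eqref{eq:dmpk} have no preference between the two topological phases either. A bias localizes a single wire,\cite{GRV05} and it would be interesting to find the resulting phase diagram on the tree. Finally, our proofs use the isotropy of the billiards in an essential way. We expect~\eqref{eq:ess} and~\eqref{eq:crit} to hold, with other constants, for tight-binding Hamiltonians of class CI, but the methods of this paper do not apply to them.

\appendix
\numberwithin{equation}{section}

\section{Spherical Functions of Complex Groups}
\label{ap:sph}

In class CI the group $\mathrm{Sp}(\ell)$ acts on $\mathbb C^{2\ell}$ and preserves an alternating bilinear form. In class DIII the group $\mathrm O(2\ell)$ preserves a symmetric one. If $r=iH$ is a reflection matrix with $\|r\|<1$, then $P=(1+H)(1-H)^{-1}$ is a positive definite element of the complexified group, with eigenvalues $e^{\pm x_a}$. Set
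\[
\begin{array}{llll}
\text{CI:}&\rho=(\ell,\dotsc,1),&\mathsf s=\sinh,&\varpi(\lambda)=\prod_j\lambda_j\prod_{i<j}(\lambda_i^2-\lambda_j^2),\\[2pt]
\text{DIII:}&\rho=(\ell-1,\dotsc,0),\quad&\mathsf s=\cosh,\quad&\varpi(\lambda)=\prod_{i<j}(\lambda_i^2-\lambda_j^2).
\end{array}
\]
Fix orthonormal vectors $z_1,\dotsc,z_\ell$ on whose span the bilinear form vanishes; we call them an isotropic frame. Conjugate $P$ by a Haar distributed element of the compact group, and let $\Delta_j=\det[z_i^\dagger Pz_{i'}]_{i,i'\le j}$, with $\Delta_0=1$. The spherical function is
\begin{equation}
\label{eq:Phi}
\Phi_\lambda(x):=\av{\prod_{j=1}^\ell(\Delta_j/\Delta_{j-1})^{\lambda_j-\rho_j}},\qquad\lambda\in\mathbb C^\ell .
\end{equation}
The formula of Gelfand, Naimark and Harish-Chandra (Ref.~\citenum{Hel84}, Ch.~IV, Theorems 4.3 and 5.7) states that
\begin{equation}
\label{eq:HC}
\Phi_\lambda(x)=\frac{\varpi(\rho)}{\varpi(\lambda)}\,\frac{\det[\mathsf s(\lambda_jx_a)]}{\det[\mathsf s(\rho_jx_a)]} .
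\end{equation}
For $\mathrm{SO}(2\ell)$ the numerator also contains $\det[\sinh\lambda_jx_a]$. This term is odd in $x_\ell$ and disappears when we average over $\mathrm O(2\ell)$. The weight $\mathcal J$ in~\eqref{eq:dmpk} is proportional to the square of the denominator in~\eqref{eq:HC}. Hence
\begin{equation}
\label{eq:eigen}
\mathcal L\Phi_\lambda=\sum_j(\lambda_j^2-\rho_j^2)\,\Phi_\lambda .
\end{equation}

Suppose that $\lambda$ is obtained from $\rho$ by replacing the entry $k$ with $i\xi$, where $\xi$ is real. Let $\rho'$ be obtained by replacing the same entry with $-k$. Then $\operatorname{Re}\lambda=(\rho+\rho')/2$, and the Cauchy--Schwarz inequality in~\eqref{eq:Phi} gives
\begin{equation}
\label{eq:Phibound}
|\Phi_\lambda|\le(\Phi_\rho\Phi_{\rho'})^{1/2}=1 .
\end{equation}

\section{Estimates for the Random Walk}
\label{ap:walk}

Let $\eta$ be the variable in~\eqref{eq:mu} with $N'=N$. The constants in this appendix are uniform for $L$ in a bounded interval. The density of $\eta$ is even and log-concave, and its logarithm is $(N+1)$-Lipschitz. Indeed, these properties hold for $\cosh^{-2N-2}(y/2)$ and are preserved by Gaussian convolution. Let $w\ge0$, and let the overshoot $\zeta$ have the law of $\eta-w$ conditioned on $\eta\ge w$. Then
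\begin{equation}
\label{eq:over}
e^{-(N+1)s}\le\Prob(\zeta>s)\le\Prob(|\eta|>s),\qquad s\ge0 .
\end{equation}
Note also that $\av{e^{|\eta|/2}}\le C$. Throughout, $0<\xi\le\xi_0$ for a sufficiently small constant $\xi_0$, and $Y=\pi/(2\xi)$.

\begin{lemma}
\label{le:exit}
Let $b=2+2\av{|\eta|}$. Consider the random walk with independent steps distributed as $\eta$, started at $y$ with $|y|<Y-b$. Let $\tau$ be the first time at which its modulus is at least $Y-b$. Then
\[
\av{\mu(\xi)^{-\tau}}\le\frac{\cos\xi y}{\xi}.
\]
\end{lemma}
\begin{proof}
If $y_k$ denotes the walk, then $\mu(\xi)^{-k}\cos\xi y_k$ is a martingale. We may assume that $\xi b\le1$. Before the exit we have $\cos\xi y_k\ge\sin\xi b\ge\xi$. At the exit,
\[
\cos\xi y_\tau=\sin\xi(b-\zeta)\ge\xi(b/2-\zeta),
\]
where $\zeta$ is the overshoot. By~\eqref{eq:over} the mean of the right-hand side, given the past and the side of exit, is at least $\xi$. Optional stopping gives $\cos\xi y\ge\xi\av{\mu(\xi)^{-\min(\tau,k)}}$, and we let $k\to\infty$.
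\end{proof}

\begin{lemma}
\label{le:sub}
There is a constant $a_0>0$ with the following property. For $0\le a\le a_0$ put $y_*=Y+\xi^{-1}\arcsin(a\xi)$ and $t=y_*-|y|$. Define
\[
\phi(y)=\frac{\cos\xi y}\xi+a\,\frac{\cosh(y/2)}{\cosh(y_*/2)}\quad\text{for }|y|\le y_*,
\]
and $\phi=0$ otherwise. Then, for $|y|\le y_*$, we have $t/4\le\phi(y)\le t$ and
\begin{equation}
\label{eq:gain}
\av{\phi(y+\eta)}\ge\mu(\xi)\,\phi(y)+c\,a\,e^{-t/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde\phi$ be given by the same expression on the whole line. Then $\tilde\phi(\pm y_*)=0$, and we may assume that $\sin\xi y_*\ge0.9$ and $a_0\le0.4$. For $0\le y\le y_*$ the ratio of hyperbolic cosines lies in $[e^{-t/2},1]$, and
\[
\phi(y)=\int_y^{y_*}\sin\xi s\,ds-a\Bigl(1-\frac{\cosh(y/2)}{\cosh(y_*/2)}\Bigr).
\]
By the concavity of the sine the integral lies in $[0.45\,t,\,t]$. The subtracted term lies in $[0,at/2]$. This proves the bounds on $\phi$.

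For $\zeta\ge0$ we have
\[
\tilde\phi(y_*+\zeta)\le-0.9\,\zeta+\xi\zeta^2/2+ae^{\zeta/2}.
\]
By~\eqref{eq:over} the mean of the right-hand side over an overshoot is negative when $\xi_0$ and $a_0$ are small. The same holds at $-y_*$. Therefore, for $|y|\le y_*$,
\[
\av{\phi(y+\eta)}\ge\av{\tilde\phi(y+\eta)}
=\mu(\xi)\phi(y)+a\bigl(\av{\cosh(\eta/2)}-\mu(\xi)\bigr)\frac{\cosh(y/2)}{\cosh(y_*/2)} .
\]
Since $\av{\cosh(\eta/2)}-\mu(\xi)\ge\av{\eta^2}/8\ge c$, this is~\eqref{eq:gain}.
\end{proof}

\end{document}
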